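# Dynamic Bridge-Finding in $O(\log^2 n/\log\log n)$ Amortized Time

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a deterministic data structure that maintains the bridges of a graph under edge insertions and deletions, using linear space and $O(\log^2 n/\log\log n)$ amortized time per update. In $O(\log n/\log\log n)$ worst-case time it finds a bridge in a given component or between two given vertices, and it reports the exact size of a 2-edge connected component.

The best previous update time was $O(\log^2 n\,(\log\log n)^2)$, due to Holm, Rotenberg and Thorup. The new bounds equal the best known deterministic bounds for plain connectivity. On a pointer machine we obtain update time $O(\log^2 n\log\log n)$, a factor $\log n$ below the previous bound in that model.

## 1 Introduction

A *bridge* is an edge that lies on no cycle, and two vertices are *2-edge connected* if they are connected and no bridge separates them. In the fully dynamic setting, a graph on $n$ fixed vertices starts without edges, and edges are inserted and deleted between queries. We write $m$ for the current number of edges. One update can create or remove $\Omega(n)$ bridges, so a fast data structure has to represent them implicitly.

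Frederickson [3] and Eppstein et al. [2] obtained $O(\sqrt n)$ update time for 2-edge connectivity, and Henzinger and King [5] obtained a randomized polylogarithmic bound. Holm, de Lichtenberg and Thorup [6] gave a deterministic structure with $O(\log^4 n)$ amortized update time. Thorup [12] reduced this to $O(\log^3 n\log\log n)$, and Holm, Rotenberg and Thorup [8] to $O(\log^2 n\,(\log\log n)^2)$. To our knowledge this has remained the best bound, even with randomization. Holm, Nadara, Rotenberg and Sokołowski [7] have since reached the same bound for biconnectivity. Meierhans, Probst Gutenberg and Yeh [10] recently achieved polylogarithmic *worst-case* update time for 2-edge connectivity with a randomized algorithm.

For connectivity, the best deterministic bounds are those of Wulff-Nilsen [13]: $O(\log^2 n/\log\log n)$ amortized time per update and $O(\log n/\log\log n)$ time per query. He suggested that his improvement might extend to 2-edge connectivity. With randomization, connectivity admits $O(\log n\,(\log\log n)^2)$ expected amortized update time [9, 12]. Pătraşcu and Demaine [11] proved that some operation must take $\Omega(\log n)$ time, and that polylogarithmic update time forces query time $\Omega(\log n/\log\log n)$.

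### 1.1 Our results

We close the gap between the deterministic bounds for bridge finding and for connectivity.

**Theorem 1.** *On a word RAM with $\Omega(\log n)$-bit words, a dynamic multigraph can be maintained deterministically in $O(m+n)$ space and $O(\log^2 n/\log\log n)$ amortized time per insertion or deletion. Each of the following queries takes $O(\log n/\log\log n)$ worst-case time:*

- *decide whether $u$ and $v$ are connected;*
- *return a bridge in the component of $v$, or a bridge separating two connected vertices $u$ and $v$, or report that there is none;*
- *return the number of vertices in the connected component of $v$, or in its 2-edge connected component.*

**Corollary 2.** *The same bounds hold for deciding whether two vertices are 2-edge connected.*

Theorem 1 improves the update time of [8] by a factor $(\log\log n)^3$. It improves their time for the size of a 2-edge connected component by the same factor. Without word-level parallelism, our method gives the following.

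**Theorem 3.** *On a pointer machine, the same operations can be supported deterministically in $O(m+n)$ space and $O(\log^2 n\log\log n)$ amortized time per update. The size of a 2-edge connected component is found in $O(\log n\log\log n)$ worst-case time, and the other queries take $O(\log n)$ worst-case time.*

The corresponding update time in [8] is $O(\log^3 n\log\log n)$.

Doubling every edge turns connectivity into 2-edge connectivity. Hence the query time of Corollary 2 is optimal for polylogarithmic updates, and a deterministic improvement of its update time would also improve on [13]. We do not reach the $\Omega(\log n)$ lower bound, nor the randomized bound for connectivity. Whether bridges can be maintained in $\tilde O(\log n)$ time remains open.

### 1.2 Applications

Gabow, Kaplan and Tarjan [4] decide whether a graph has a unique perfect matching by repeatedly finding a bridge, checking the parity of a component, and deleting edges. With Theorem 1, their algorithm runs in $O(n+m\log^2 n/\log\log n)$ time.

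### 1.3 Techniques

We use the framework of [6]. Each non-tree edge has one of $O(\log n)$ levels, and each edge of a spanning forest has a *cover level*, maintained lazily in a top tree. An update causes $O(\log n)$ tree operations, amortized.

The expensive information is the size of components. In [6, 8, 12], a deletion erases low cover levels along a whole path and then restores those that are still valid. To support this, each cluster represents a size for every *pair* of levels. The contribution of [8] is a compact representation of this table.

We remove the table. Following [7], we demote the deleted edge one level at a time. We lower cover levels from $i$ to $i-1$ only on stretches of the path where no edge of level $i$ hangs off. This resembles the *uniformity* condition under which [7] uncovers paths for biconnectivity. Our main observation is that on such a stretch, the sizes at level $i$ become copies of the sizes at level $i+1$. This remains true in a suitable form when lazy updates are composed (Lemma 8). A cluster then needs only $O(1)$ sizes per level, and a frequent operation recomputes only $O(1)$ levels.

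We can therefore pack the sizes of many *children* into a word, where [8, 12] pack many *levels*. The frequent operations take constant time per node of a top tree of height $O(\log n/\log\log n)$. The approximate counters we use are due to Thorup [12]. Wide top trees with packed child data, and large base clusters for saving space, come from [8], where the former serve the cover levels only.

### 1.4 Article outline

Section 2 reduces the problem to operations on a forest, and Section 3 sets up the top trees. Sections 4–6 implement the operations. Section 7 gives the costs in the two models, and Section 8 adds exact component sizes on the word RAM. The reduction is proved in Appendix A.

## 2 Reduction to operations on dynamic trees

We ignore loops and keep at most two copies of each edge in the structure. Further copies wait in a list and replace deleted ones. With a search tree on vertex pairs, this costs $O(\log n)$ per update and changes no answer. So we may assume $m\le n^2$. We also assume that $n$ exceeds a suitable constant.

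Let $n_0=n$ and $n_{i+1}=\lfloor 2n_i/3\rfloor$, and let $L=\Theta(\log n)$ be the first index with $n_L\le1$. We maintain a spanning forest $T$ of the graph $G$. Every non-tree edge has a *level* in $\{0,\dots,L-1\}$ and *covers* the tree path between its endpoints. The level of a tree edge is its *cover level*: the largest level of an edge covering it, or $-1$ if there is none. The bridges are the edges of level $-1$.

We extend $T$ to a forest $F$ by adding pendant edges, each leading to a new leaf.

- Every vertex of $G$ gets an *anchor*, of level $L$.
- Every non-tree edge gets a *stub* at each endpoint, of the same level as that edge.

Let $F_i$ be the subforest of edges of level at least $i$. We maintain the **size invariant**: for $0\le i<L$, each component of $F_i$ has at most $n_i$ anchors.

Let $X$ be a subtree of $F$, and let $Q$ be a path in $X$, possibly a single vertex. Define
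$$H_i(X,Q)=\{x\in E(X)\setminus E(Q): x\text{ and all edges between }x\text{ and }Q\text{ have level}\ge i\}.$$
Let $w_i(X,Q)$ be the number of anchors in this set. We omit $X$ when it is the whole tree. The vertex of $Q$ nearest to $x$ is the *attachment* of $x$. Note that $H_i(X,Q)$ does not depend on the levels on $Q$.

The forest must support the following operations, where $u$ and $v$ are vertices of $G$.

1. **Link** and **Cut** add an edge of a given level and remove an edge. **Level** returns the level of an edge.
2. **Expose**$(u,v)$ makes the path $P=u\cdots v$ the *exposed path* of its tree, until the next Link, Cut or Expose on that tree. We allow $u=v$.
3. **Connected**$(u,v)$ tests connectivity. **Size**$(v)$ counts the anchors in the tree of $v$, and **2-Size**$(v)$ returns $w_0(\{v\})$.
4. **FindBridge**$(v)$ and **FindBridge**$(u,v)$ return an edge of level $-1$ in the tree of $v$ and on $u\cdots v$, respectively, if there is one.
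5. **Cover**$(Q,i)$ takes a path $Q$ whose first and last edges are given stubs. It requires $0\le i<L$ and that all levels on $Q$ are at least $i-1$. It raises the edges of level $i-1$ on $Q$ to level $i$.
6. **FindSize**$(Q,i)$ takes a path given in the same way, and returns an integer between $w_i(Q)$ and $\frac43w_i(Q)$.
7. **FindFirst**$(u,i)$ takes an end $u$ of the exposed path $P$. Among the stubs of level exactly $i$ in $H_i(P)$, it returns one whose attachment is nearest to $u$, or nil if there is none.
8. **Uncover**$(u,i)$, for $0\le i<L$, lowers the edges of level $i$ on $u\cdots p$ to level $i-1$. Here $p$ is the attachment of FindFirst$(u,i)$, or the other end of $P$ if that is nil. It requires that all levels on $P$ are at least $i-1$, and that the following holds.

> **(S)** Every edge $x\notin P$ of level $i$ in the tree either is a stub, or is joined within $F_i$ to a stub of level $i$ on the side of $x$ away from $P$.

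We call Link, Cut, Expose, and Cover and Uncover with $i=0$, the *slow* operations.

**Lemma 4.** *Any $M$ updates to an initially empty graph can be performed with $O(M)$ slow operations, $O(M\log n)$ other operations, and $O(M\log n)$ additional time. Each query of Theorem 1 takes one operation.*

The proof, which follows [6, 7], is in Appendix A. Sections 3–8 prove the next lemma.

**Lemma 5.** *The forest can be maintained deterministically in linear space, with the following asymptotic worst-case times.*

| Operation | Word RAM | Pointer machine |
|---|---|---|
| Slow operations | $\log^2 n/\log\log n$ | $\log^2 n\log\log n$ |
| Connected, Size, FindBridge | $\log n/\log\log n$ | $\log n$ |
| All others | $\log n/\log\log n$ | $\log n\log\log n$ |

*Proof of Theorems 1 and 3.* The forest has $O(m+n)$ edges. Combine Lemma 4 with the appropriate column of Lemma 5. Corollary 2 follows by calling Connected and FindBridge. ∎

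## 3 Top trees

Each tree has one or two *external* vertices. A *boundary vertex* of a subtree $A$ is a vertex of $A$ that is external or is incident to an edge outside $A$. A *cluster* is a subtree with at least one edge whose set $\partial A$ of boundary vertices has size at most two. Its *cluster path* $\pi(A)$ joins the boundary vertices, and is a single vertex if there is only one.

A *top tree* is a rooted tree of clusters. Its root is the whole tree, and each internal node is the edge-disjoint union of its children. Its leaves are called *base clusters*. If $A$ is a child of $C$ and shares an edge with $\pi(C)$, then $\pi(C)\cap A=\pi(A)$, and $A$ is a *path child* of $C$. An *expose* sets the external vertices.

We use the following result, in the form stated in [8, Section 8].

**Theorem 6** (Alstrup, Holm, de Lichtenberg and Thorup [1]). *There is a constant $\varepsilon>0$ such that the following holds for every $K\ge1$. For each tree with $s$ edges in a dynamic forest, one can maintain a top tree of height $O(\log s)$ with at most two children per node. All base clusters are at height $0$ and have at most $K$ edges, and there are $\lceil O(s/(K(1+\varepsilon)^j))\rceil$ nodes at height $j$. A link, cut or expose removes and creates $O(1)$ nodes at each height, and these are identified in $O(K+\log s)$ time. All other nodes keep their edges, boundary vertices and descendants.*

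As in [8], we obtain wider trees by skipping heights.

**Lemma 7.** *Let $B\ge2$ be a power of two, and let $\gamma=\log_2(1+\varepsilon)$. We can maintain top trees for $F$ with at most $B$ children per node, base clusters as above, and height at most $h=O(\log n/\log B)$, such that:*

1. *A tree with $s$ edges has $O(s/K)$ internal nodes, and $O(s/(KB^{\gamma k}))$ non-root nodes of height at least $k$.*
2. *A link, cut or expose takes $O(K+Bh)$ time, and removes and creates $O(1)$ nodes at each height. The old roots of the trees involved are removed, and the new roots are created. A node is removed only together with its ancestors.*

*Proof.* Keep the heights divisible by $\log_2B$, up to the first one that has a single node. Pad with copies of the root if necessary. Every lower kept height has at least two nodes, so the ceiling in Theorem 6 costs at most a factor two there. Summing a geometric series gives (1).

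For (2), any node that comprises a whole tree before or after the update is also counted as removed and created, insofar as it is kept. This adds $O(1)$ nodes per height. Listing the children of a new node takes $O(B)$ time. ∎

We combine each link or cut with an expose of a vertex of $G$ in each resulting tree. External vertices are then always vertices of $G$, so **no cluster path contains an anchor or a stub**. The exposed path is the cluster path of the root. Each edge points to its base cluster, and each node to its parent.

**Records.** The children of a node $C$ and their boundary vertices form an incidence tree. This tree, with $\partial C$ marked, is the *shape* of $C$.

An internal node has a *record* with one *column* per child. The record consists of a *header* and *rows* $0,\dots,L$. The header holds the shape and $O(1)$ values per column, and each row holds $O(1)$ entries per column. A *node operation* is one of the following:

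- reading or writing the header, or any set of entries of one row;
- a *prefix write*, which takes $r$, a set of entry positions and a value for each, and writes these values in all rows $0,\dots,r$;
- evaluating one of a fixed set of polynomial-time functions on $O(1)$ headers and rows, or on data of that size.

Let $\rho$ bound the time of a node operation. Base clusters have no records and are handled by traversal, in $O(K)$ time per level considered. Until Section 7, we treat all counts as exact.

## 4 A CoverLevel structure

This section adapts the lazy cover information of [6, 8]. A *tag* is a pair $(r,t)$ with $-1\le t\le r<L$. It acts on levels by sending every $c\le r$ to $t$ and fixing the others. This map is monotone, and $(-1,-1)$ is the identity. Applying $(r',t')$ and then $(r,t)$ amounts to applying
$$(\max\{r,r'\},\,t)\quad\text{if }t'\le r,\qquad\qquad (r',t')\quad\text{otherwise.}\tag{1}$$

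Each edge stores a level, and each non-root node $A$ has a tag $\tau(A)$. The level of an edge $x$ *as seen in* $C$ is obtained from its stored level by applying, from the bottom up, the tags of the proper descendants of $C$ that have $x$ on their cluster path. The true level is the one seen in the root. Edges of $C$ outside $\pi(C)$ are seen in $C$ at their true levels.

**The record of $C$ always refers to the levels seen in $C$.** For each child $A$, its header holds:

- the tag $\tau(A)$;
- the minimum level $\mu(A)$ on $\pi(A)$, with $\mu(A)=L$ if $\pi(A)$ is a single vertex;
- a bit $\beta(A)$ telling whether $A$ has an edge of level $-1$ outside $\pi(A)$.

To *tag* $A$ with $\varphi$, replace $\tau(A)$ by $\varphi\circ\tau(A)$ and $\mu(A)$ by $\varphi(\mu(A))$, and update the rows as described in Section 5. To *open* $A$, tag its path children with $\tau(A)$ and reset $\tau(A)$ to the identity. For a base cluster, apply $\tau(A)$ to the stored levels on $\pi(A)$ instead. Opening changes no true level. We always open nodes from the root down, so the records of opened nodes refer to true levels.

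**Decomposing a path.** Let $Q$ be a path whose first and last edges are pendant. Open the $O(h)$ nodes containing one of these *end edges*. An unopened child $A$ of an opened node either has no edge on $Q$, or satisfies $Q\cap A=\pi(A)$. In the latter case we say that $Q$ *runs through* $A$. These cluster paths and the two opened base clusters contain all of $Q$.

We find these children from the top down. If the end edges lie in different children of $C$, follow the path between those children in the shape. If $C$ contains only one end edge, follow the path from the child containing it to the boundary vertex where $Q$ leaves $C$. That vertex was determined at the parent of $C$.

**Queries.** Connected compares roots. For Size, each node stores its number of anchors. Level opens the nodes containing the edge.

FindBridge$(v)$ starts at the root and repeatedly opens a child with $\mu=-1$ or with $\beta$ set. FindBridge$(u,v)$ decomposes the path between the two anchors. It inspects the opened base clusters, and looks for a child with $\mu=-1$ that the path runs through. From such a child it descends through path children with $\mu=-1$.

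**Analysis.** Each query uses $O(h)$ node operations and $O(1)$ base cluster traversals, given that a set of children can be tagged with $O(1)$ node operations. We show this next.

## 5 A FindSize structure

The *$i$-profile* of $(X,Q)$ consists of the count $w_i(X,Q)$ and a *flag* telling whether $H_i(X,Q)$ contains a stub of level exactly $i$. Row $i$ of the column of $A$ holds:

- the *path profile*, which is the $i$-profile of $(A,\pi(A))$;
- for each $a\in\partial A$ an *end profile*, which is the $i$-profile of $(A,a)$.

End profiles are required to be correct only for $i>\mu(A)$. For $i\le\mu(A)$ we have $H_i(A,a)=H_i(A,\pi(A))\cup E(\pi(A))$. Since $\pi(A)$ has no pendant edge, we then read the path profile instead.

**Safe tags.** A tag $(r,t)$ is *safe* for $A$ if
$$H_{t+1}(A,\pi(A))=H_{r+1}(A,\pi(A)).$$
The sets $H_j$ decrease with $j$, so they are then constant for $t+1\le j\le r+1$. Every tag $(i,i)$ is safe.

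**Lemma 8.**

1. *A tag that is safe for $A$ is safe for every path child of $A$.*
2. *The composition of two tags that are safe for $A$ is safe for $A$.*
3. *Suppose a safe tag $(r,t)$ is applied to $\pi(A)$. The rows of the column of $A$ become correct if, for each $a\in\partial A$, the end profile in rows $0,\dots,r$ is overwritten by the old count $w_{r+1}(A,a)$ with a false flag.*

*Proof.* (1) For a path child $A'$ we have $H_j(A',\pi(A'))=H_j(A,\pi(A))\cap E(A')$.

(2) By formula (1), the composition is one of the two tags unless $t'\le r<r'$, when it is $(r',t)$. In that case, the intervals $[t+1,r+1]$ and $[t'+1,r'+1]$ both contain $r+1$. Hence $H_j$ is constant on their union, which contains $[t+1,r'+1]$.

(3) Path profiles do not depend on the levels on $\pi(A)$. Let $\mu$ and $\mu'$ be the old and new minimum on $\pi(A)$. Then $\mu'\ge t$, and we need only consider rows $i>\mu'$.

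If $i>r$, no edge enters or leaves $F_i$. Also $i>\mu$, since either $\mu\le r$ or $\mu=\mu'$. So the entry was correct and remains so.

If $i\le r$, then $t<i\le r$. An edge of $\pi(A)$ has new level at least $i$ exactly when its old level was at least $r+1$. By safety, $H_i(A,\pi(A))=H_{r+1}(A,\pi(A))$. So the new set $H_i(A,a)$ equals the old set $H_{r+1}(A,a)$. All its edges have level greater than $i$, so its flag is false. ∎

We maintain that $\tau(A)$ is safe for $A$. Our operations introduce only safe tags, and they change a level in $A$ outside $\pi(A)$ only after opening $A$. By parts (1) and (2), the invariant is preserved. By part (3), tagging any set of children with one tag takes $O(1)$ node operations: read row $r+1$ and the header, and perform a prefix write.

**Combining children.** Let $Q$ be a path in an internal node $C$. For a child $A$, let $Q_A=Q\cap A$ if this is nonempty. Otherwise, let $Q_A$ be the vertex of $A$ nearest to $Q$. Call $A$ *active* if $Q_A$ lies on $Q$ or is joined to $Q$ within $F_i$. The route from any edge of $A$ to $Q$ stays in $A$ until it reaches $Q_A$. Therefore
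$$H_i(C,Q)=\bigsqcup_{A\text{ active}}H_i(A,Q_A).\tag{2}$$

Suppose $Q$ is $\pi(C)$ or a boundary vertex of $C$. Then each $Q_A$ is $\pi(A)$ or a boundary vertex of $A$. The shape and the values $\mu$ determine each $Q_A$ and which children are active. So the header and row $i$ determine the $i$-profile of $(C,Q)$: add the counts and take the disjunction of the flags.

Thus $O(1)$ node operations recompute $\mu(C)$, $\beta(C)$ and row $i$ of the column of an opened node $C$. We call this *refreshing row $i$ of $C$*. A base cluster is refreshed by traversal.

**FindSize.** Decompose $Q$. For each opened node $C$, from the bottom up, compute $w_i(C,Q\cap C)$ and the set of boundary vertices of $C$ that lie on $Q$ or are joined to it within $F_i$. In base clusters, use traversal. In an internal node, these data are already known for the at most two opened children. For every other child, $Q_A$ is $\pi(A)$ or a boundary vertex. Hence (2) gives the data for $C$ with $O(1)$ node operations. Return the count at the root.

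**Cover.** Decompose $Q$ and raise its edges in the opened base clusters. Tag the children that $Q$ runs through with $(i,i)$. Then refresh row $i$, and row $i-1$ if $i>0$, in all opened nodes from the bottom up.

Among the forests $F_j$, only $F_i$ changes, and stubs move only from level $i-1$ to level $i$. So no other profile changes. No value $\mu$ decreases, so no further end profile becomes required.

**Link, Cut and Expose.** Open the nodes that Lemma 7 removes, and keep their records for the moment. Every surviving child of a removed node now has a column that refers to true levels. Build the new nodes from the bottom up, with identity tags.

The column of a new base cluster takes $O(KL)$ time. Each child of a new internal node is either one of $O(1)$ new nodes, or has its column in one of the $O(1)$ removed records at that height. We build the header, and the map from old to new column positions, in $O(B)$ time. With this map, each row is assembled by $O(1)$ node operations. We then compute the node's own column by refreshing all its rows.

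**Analysis.** FindSize and Cover take $O(h\rho+K)$ time. Link, Cut and Expose take $O(h(B+L\rho)+KL)$ time.

## 6 A FindFirst structure with Uncover

**FindFirst.** We descend through pairs $(C,Q)$, where $Q$ is either a boundary vertex of $C$ or $\pi(C)$ with an orientation. The goal is a stub of level $i$ in $H_i(C,Q)$ whose attachment on $Q$ comes first. We start at the root, with $P$ oriented away from $u$. In a base cluster, we search by traversal.

In an internal node, give each child an *interval* on $Q$. This is $\pi(A)$ if $Q_A$ contains an edge, and otherwise the vertex of $Q$ nearest to $A$. Consider the active children for which the $i$-profile of $(A,Q_A)$ has a true flag. If there is none at the root, return nil. Otherwise choose one whose interval starts first, preferring a single vertex in case of a tie. Open it and continue with $(A,Q_A)$.

The intervals are edge-disjoint. A single-vertex interval is never interior to another interval, since a vertex shared by two children is a boundary vertex of both. So the chosen interval ends no later than any other candidate interval starts. By (2), the descent finds a correct stub.

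**Uncover.** Perform the same descent. In each visited internal node where $Q$ has an edge, tag with $(i,i-1)$ the path children that precede the chosen interval. If no child is chosen at the root, tag all its path children. In a visited base cluster, directly lower the edges of level $i$ on $P$ that precede $p$.

The vertex $p$ lies in every chosen interval on $P$, so this treats exactly the edges of $u\cdots p$. Their levels are at least $i-1$, so the tag has the required effect. Finally, refresh row $i$ of the opened nodes from the bottom up. This suffices because only $F_i$ changes, no stub changes level, and a value $\mu$ can only drop from $i$ to $i-1$.

**Lemma 9.** *The tags introduced by Uncover are safe.*

*Proof.* Let $A$ be a tagged child. Its path profile in row $i$ has a false flag, as otherwise $A$ would have been preferred. Suppose $H_i(A,\pi(A))$ contains an edge $x$ of level exactly $i$. Then $x$ is not a stub, and $x\notin P$ because $P\cap A=\pi(A)$.

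By (S), $x$ is joined within $F_i$ to a stub of level $i$ on its side away from $P$. All boundary vertices of $A$ lie on $P$, so that side is contained in $A$. The stub therefore belongs to $H_i(A,\pi(A))$, contradicting the flag. Hence $H_i(A,\pi(A))=H_{i+1}(A,\pi(A))$. ∎

**Analysis.** Both operations take $O(h\rho+K)$ time.

## 7 Approximate counting and the cost of a node

**Prefix writes.** Arrange the rows of a record as the leaves of a balanced $B$-ary search tree. Each internal node of this tree is a *block* with one *slot* per child. For each entry position, a slot holds a value or a blank. The value of an entry in row $r$ is the topmost non-blank value on the path to $r$.

To *push* a slot, copy its non-blank values into all slots of the block below, and blank it. To write in row $r$, push the slots above the slot of $r$, from the top down, and then write in the slot of $r$. For a prefix write, also write in all slots immediately to the left of the path, that is, the earlier slots of each block on it. Each access touches $O(1+\log L/\log B)$ blocks, and a record holds $O(LB)$ values in total.

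**The pointer machine.** Take $B=2$ and $K=\lceil\log_2 n\rceil$, and keep the counts exact. Then $h=O(\log n)$ and $\rho=O(\log\log n)$. There are $O((m+n)/K)$ records of size $O(L)$, so the space is linear.

To answer 2-Size$(v)$, run FindSize at level $0$ on the path consisting of the anchor of $v$, and add one. Connected, Size and FindBridge do not need the rows. Instead of opening nodes, FindBridge carries the composition of the pending tags down its search paths, in constant time per node. This proves the pointer machine column of Lemma 5.

**The word RAM.** Let $B$ be the largest power of two not exceeding $(\log_2 n)^{1/4}$, and let $K=B^2$. Then $h=O(\log n/\log\log n)$ and $K=O(h)$.

Following [12], we store the counts in the rows as floating point numbers. Let $q=\lceil\log_2(8(h+1))\rceil$. Whenever a count is computed, by traversal or as a sum in (2), we round the result up to $q+1$ significant bits. This multiplies it by at most $1+2^{-q}$.

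Tagging only copies a count within a column. By induction, a count for a node of height $k$ is therefore at least the true value and at most $(1+2^{-q})^{k+1}$ times that value. This factor is at most $e^{1/8}<4/3$, as FindSize requires. Flags and levels remain exact.

Every value in a header or row now takes $O(\log\log n)$ bits. A shape takes $O(B\log B)$ bits. So a header, a row, a column map and a block each take $O(B^2\log\log n)=o(\log n)$ bits. Any fixed polynomial-time function of a constant number of them can be tabulated in $n^{o(1)}$ time and space. Since $L=B^{O(1)}$, each access touches $O(1)$ blocks. Hence $\rho=O(1)$.

**Analysis.** Link, Cut and Expose take $O(Lh)$ time, and the other operations described so far take $O(h)$ time. With its blocks packed consecutively, a record occupies $O(B\log\log n)=O(K)$ words. By Lemma 7 the total space is linear. It remains to implement 2-Size.

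## 8 Exact component sizes

We store some exact counts alongside the rounded ones. Let $C$ be a node, and let $A$ be a child of $C$.

- $W(C)=w_0(C,\pi(C))$.
- For $a\in\partial C$ and $0\le i\le L$, let $D_i(C,a)$ count the anchors in $H_0(C,\pi(C))$ whose attachment is separated from $a$ by an edge of level less than $i$.
- For $a\in\partial A$, let $R(A,a)$ count the anchors of $C$ that can be reached from $a$ using only edges of $F_0\cup\pi(C)$ that are not in $A$.

The value $W(C)$, and the values $R$ of the children of $C$, depend only on which edges outside $\pi(C)$ belong to $F_0$. They are found by searching the shape. A child $A'$ entered at $a'$ contributes $W(A')$ and is passed through if it is a path child or has $\mu(A')\ge0$. Otherwise it contributes $W(A')-D_0(A',a')$ and stops the search. Given the values of the children, all these searches take $O(B^2)$ time.

If no edge of $\pi(C)$ has level less than $i$, then $D_i(C,a)=0$. Otherwise, let $A'$ be the first path child from $a$ with $\mu(A')<i$, and let $a'$ and $b'$ be its near and far ends. Then
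$$D_i(C,a)=D_i(A',a')+R(A',b').\tag{3}$$
Directly from the definition, applying a tag $(r,t)$ to $\pi(C)$ changes $D_i$ as follows:
$$D_i\ \text{ becomes }\ \begin{cases}0&i\le t,\\ D_{r+1}&t<i\le r,\\ D_i&i>r.\end{cases}\tag{4}$$

**Storage.** We store all values $W$ and $R$. Fix a constant $k_0\ge1$ with $B^{\gamma k_0}\ge L$. Each non-root node $C$ of height at least $k_0$ stores the arrays $(D_i(C,a))_i$ for the levels seen in $C$. By Lemma 7, this takes linear space.

A value as seen in the parent is read by applying (4) with the tag $\tau(C)$. For a node of height below $k_0$, we evaluate $D_i$ on demand in $O(K)$ time. This takes $O(1)$ applications of (3) and (4) and one traversal of a base cluster.

Opening a node applies (4) to its arrays, which amounts to two assignments to a prefix. To do this in constant time, keep a bit vector of *marked* indices, with $L$ always marked. Entry $i$ is the value stored at the first marked index that is at least $i$. To assign to the prefix $0,\dots,r$, clear the marks below $r$, mark $r$, and store the value there. To write only entry $i$, first mark $i-1$ (if $i>0$) and store its current value, and then mark and write $i$. The bit vector has $O(\log n)$ bits, so tables of size $O(\sqrt n)$ handle it in constant time.

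**Updates.** Cover and Uncover at a level $i>0$ leave $F_0$ unchanged. They change no $W$ or $R$, and among the $D_j$ only $D_i$. We recompute $D_i$ in the opened nodes by (3), from the bottom up. Only $O(1)$ of these nodes have height $k_0$, so this takes $O(h+K)$ time.

In a slow operation, we recompute all values of the opened or created nodes. This takes $O(B^2+L)$ time per node, plus $O(LK)$ time for each of the $O(1)$ nodes of height at most $k_0$. The total is $O(Lh)$.

**The query.** Let $Z$ be the component of $v$ in $F_0$. Open the nodes containing the anchor of $v$. For each of them, from the bottom up, we compute the number of anchors of $Z$ in the node, and which of its boundary vertices lie in $Z$. The base cluster is traversed.

To pass from a child $A$ to its parent $C$, consider each $a\in\partial A\cap Z$ and add $R(A,a)$. This overcounts exactly the anchors whose path from $a$ uses an edge of level $-1$ on $\pi(C)$.

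To correct for them, search the shape from $a$, away from $A$, passing only through children with $\mu\ge0$. The search is stopped by at most two path children $A'$, one in each direction along $\pi(C)$. Suppose $A'$ is met at $a'$ and has other end $b'$. Then the overcounted anchors whose first such edge lies in $A'$ number $D_0(A',a')+R(A',b')$, and we subtract this amount.

One table lookup on the header finds these children and the boundary vertices of $C$ that are reached. Only $O(1)$ of the values $D_0$ are evaluated on demand, so the query takes $O(h+K)=O(h)$ time. This completes the proof of Lemma 5. ∎

## A Details of the high-level algorithm

*Proof of Lemma 4.* Between updates, the levels in $F$ are as defined in Section 2, so the claim about queries is immediate. We describe the updates.

**Promotion.** Let $f$ be a non-tree edge of level $i$, and let $Q$ be the path beginning and ending with its stubs. To *try* $f$, test whether FindSize$(Q,i+1)\le n_{i+1}$. If so, *promote* $f$ to level $i+1$ by calling Cover$(Q,i+1)$. Otherwise the try *fails*.

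Let $U_f=Q\cup H_{i+1}(Q)$. This is the component of $F_{i+1}$ that the promotion creates or would create, so a promotion preserves the size invariant. Since $U_f$ has at least two anchors, no edge reaches level $L$. If the try fails, then $\frac43w_{i+1}(Q)\ge n_{i+1}+1>\frac23n_i$. Thus:

> $(*)$ After a failed try, $U_f$ is a connected subgraph of $F_i$ with more than $n_i/2$ anchors.

**Insertion.** If the endpoints are not connected, link them by an edge of level $-1$. Otherwise add two stubs of level $0$, and call Cover at level $0$ on the path between them.

**Deletion.** Let $e=uv$ have level $\alpha$. If $\alpha=-1$, cut $e$ and stop. Otherwise we first make $e$ a *ghost*: a non-tree edge of level $\alpha$ that counts towards cover levels but has no stubs. All other non-tree edges are called *real*. If $e$ is a non-tree edge, we simply cut its stubs.

If $e$ is a tree edge, cut it and do the following for $z=u$ and then $z=v$. Expose $z$, and repeatedly let $f$ be the edge of the stub FindFirst$(z,\alpha)$. If the endpoints of $f$ are not connected, then $f$ is the *replacement* and the search ends. Otherwise try $f$, and go on to the next $z$ if the try fails.

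Some edge of level $\alpha$ covered $e$. It has a stub in $H_\alpha(\{z\})$ and is not promoted, so FindFirst never returns nil. Failures on both sides would, by $(*)$, give two disjoint sets of more than $n_\alpha/2$ anchors in what was one component of $F_\alpha$. So a replacement $f$ is found. The promoted edges do not cover $e$, and $e\notin F_{\alpha+1}$, so the promotions are also valid for the forest with $e$ present.

Now cut the stubs of $f$, link $f$ as a tree edge of level $\alpha$, and regard $e$ as a ghost of level $\alpha$. To see that all levels are correct, let $G_i$ consist of $T$ and the non-tree edges of level at least $i$. A tree edge has cover level at least $i$ exactly when it is not a bridge of $G_i$.

- For $i\le\alpha$, the exchange does not change $G_i$, and $f$ lies on a cycle of $G_i$.
- For $i>\alpha$, it replaces the bridge $e$ of $G_i$ by a bridge $f$ between the same two sides.

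So $f$ has cover level $\alpha$, and all other cover levels are unchanged. The 2-edge connected components of every $G_i$ are also unchanged, so the size invariant holds.

**Demoting the ghost.** Call Expose$(u,v)$, and let $P$ be the exposed path. For $i=\alpha,\alpha-1,\dots,0$, perform the following round.

1. For $z=u$ and then $z=v$, repeatedly try the edge of FindFirst$(z,i)$, until nil is returned or a try fails.
2. Call Uncover$(u,i)$ and then Uncover$(v,i)$.

We claim that if the levels are correct for a ghost of level $i$ before the round, they are correct for a ghost of level $i-1$ after it. A ghost of level $-1$ is a deleted edge, so the claim establishes correctness.

Step 1 keeps the levels correct for a ghost of level $i$, and does not change $F_i$. After it, all levels on $P$ are at least $i$, and after the first Uncover they are at least $i-1$. Condition (S) holds for both calls. Indeed, a tree edge $x\notin P$ of level $i$ is covered by a real edge of level $i$, whose path lies in $F_i$ and ends in a stub on the far side of $x$.

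We must show that step 2 lowers exactly those edges of level $i$ on $P$ that no real edge of level $i$ covers. If such a real edge covers $x\in P$, then both its stubs lie in $H_i(P)$, attached on opposite sides of $x$. So $x$ is not lowered. If no stub of level $i$ remains in $H_i(P)$, then all edges of level $i$ on $P$ are lowered, which is correct.

Otherwise, both scans in step 1 ended in failure. Let them fail at edges $f$ and $g$, found through stubs attached at $p_u$ and $p_v$. All remaining stubs of level $i$ in $H_i(P)$ are attached on $p_u\cdots p_v$. Hence every edge of level $i$ on $P$ that is not lowered lies on this subpath.

Call an edge of $F$ *secure* if it is pendant or is covered by a real edge of level at least $i$. Promotions preserve this property. The edges of $U_f$ and $U_g$ are secure, and so are the edges of $F_i$ outside $P$. Thus secure edges join $p_u$ to $U_f$ and $p_v$ to $U_g$.

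Both $U_f$ and $U_g$ lie in the component of $F_i$ containing $P$, which has at most $n_i$ anchors. By $(*)$ they intersect. So a walk of secure edges joins $p_u$ to $p_v$. Since $F$ is a forest, this walk contains $p_u\cdots p_v$. Every edge of level $i$ on that subpath is therefore covered by a real edge of level $i$, and the claim follows. Lowering levels only splits components, so the size invariant is preserved.

**Counting operations.** An update makes $O(1)$ calls to Link, Cut and Expose, and at most two calls to Cover or Uncover at level $0$. Beyond these, it uses $O(L)$ operations, plus $O(1)$ for each promotion. The level of a real edge never decreases, and a tree edge leaves $T$ only when it is deleted. So each inserted edge is promoted fewer than $L$ times, and the lemma follows. ∎
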